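\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,amscd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb X}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\newcommand{\moddo}{\mathrm{mod}_0{-}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
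\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title[Quivers of thick subcategories]{The quivers of thick subcategories on weighted projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elagin proved that a thick subcategory in the derived category of a weighted projective curve either belongs to an explicit finite set or is equivalent to the derived category of nilpotent representations of some quiver. He left open which quivers occur. We determine these quivers, finite or infinite, for every weighted projective curve over an algebraically closed field of any characteristic. In positive genus the answer is a closed formula, which rests on a weighted version of Hirschowitz's theorem on general vector bundles. In genus zero it involves a Horn-type recursion. We also show that two of these quivers give equivalent triangulated categories if and only if they differ by reflections.
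\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classification of thick subcategories in $D^b(\coh\X)$, where $\X=(X,w)$ is a weighted projective curve over an algebraically closed field $\kk$. Here $X$ is a connected smooth projective curve of genus $g$, and $w$ assigns to each point a positive integer, equal to $1$ almost everywhere.

For a quiver $Q$, let $\moddo\kk Q$ be the category of its finite-dimensional nilpotent right representations, and let $D^b_0(\kk Q)$ be the bounded derived category of $\moddo\kk Q$. Following~\cite{E}, we call categories equivalent to these \emph{quiver-like}. A thick subcategory of $D^b(\coh\X)$ is \emph{big} if it is the orthogonal of an exceptional collection of torsion sheaves. Our starting point is the main theorem of Elagin's paper.

\begin{theorem}[{\cite[Th. 8.2]{E}}]
\label{th_E}
If $\cT\subset D^b(\coh\X)$ is a thick subcategory which is not big, then $\cT$ and $\cT\cap\coh\X$ are quiver-like.
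\end{theorem}

There are finitely many big subcategories, and they are described in~\cite{E}. To turn Theorem~\ref{th_E} into a classification, one has to know which quivers occur and when two of them give the same triangulated category. For curves without weights and finite quivers, this was done by Elagin and Lunts~\cite{EL}. In the weighted case, admissible subcategories were treated in~\cite{E} and by Robotis~\cite{Ro}, and weighted lines of domestic type by Cheng~\cite{Ch}. The general realization problem is left open in~\cite[Sect. 1.1]{E}, as is the equivalence problem for quivers with cycles. We solve the first problem, and we solve the second for a class of quivers containing all finite ones and all those that occur on curves.

The answer is given in terms of the following numerical data. A \emph{bundle type} is a collection of integers $\alpha=(r,d,(m_{x,a}))$, where $x\in X$ and $0\le a<w(x)$, such that $r\ge1$, $m_{x,a}\ge 0$, and $\sum_a m_{x,a}=r$ for every $x$. We call these integers the rank, the degree and the multiplicities. For $\alpha$ and $\beta=(r',d',(m'_{x,a}))$ put
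\begin{equation}
\label{eq_chi}
\chi(\alpha,\beta)=(1-g)rr'+rd'-r'd-\sum_{x}\sum_{a>b}m_{x,a}m'_{x,b}.
\end{equation}
Define numbers $e(\alpha,\beta)$ and $h(\alpha,\beta)$ by induction on the rank of $\alpha$:
\begin{equation}
\label{eq_rec}
\begin{gathered}
\Sub(\alpha)=\{0,\alpha\}\cup\{\kappa\mid \text{$\kappa$ and $\alpha-\kappa$ are bundle types, } e(\kappa,\alpha-\kappa)=0\},\\
e(\alpha,\beta)=\max_{\kappa\in\Sub(\alpha)}\bigl(-\chi(\kappa,\beta)\bigr),\qquad h(\alpha,\beta)=e(\alpha,\beta)+\chi(\alpha,\beta).
\end{gathered}
\end{equation}
Call $\alpha$ \emph{Schur} if it is not a sum of two bundle types $\beta,\gamma$ with $e(\beta,\gamma)=e(\gamma,\beta)=0$. These definitions require only finite computations, because the inequality $\chi(\kappa,\alpha-\kappa)\ge0$ bounds the degree of $\kappa$ from above, and $\chi(\kappa,\beta)<0$ bounds it from below.

An \emph{arc} is a triple $(x,a,l)$ with $x\in X$, $a\in\mathbb Z/w(x)$ and $1\le l\le w(x)$. It encodes an indecomposable torsion sheaf of length $l$. When $u$ or $v$ is an arc, the numbers $h(u,v)$ and $e(u,v)$ are given by the elementary formulas~\eqref{eq_arc1} and~\eqref{eq_arc2}, and we put $\chi=h-e$.

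\begin{definition}
A \emph{configuration} is a family $\bu=(u_i)_{i\in J}$ of arcs and Schur bundle types, with repetitions allowed, such that $|J|\le|\kk|$ and $h(u_i,u_j)=0$ for all $i\ne j$. Its quiver $Q(\bu)$ has vertex set $J$ and $\delta_{ij}-\chi(u_j,u_i)$ arrows from $i$ to $j$.
\end{definition}

\begin{theoremintro}[See Theorem~\ref{th_main}]
\label{th_A}
Every thick subcategory $\cT\subset D^b(\coh\X)$ either is big or satisfies
$$\cT\cong D^b_0(\kk Q(\bu)),\qquad \cT\cap\coh\X\cong\moddo\kk Q(\bu)$$
for some configuration $\bu$, but not both. Conversely, every configuration arises in this way.
\end{theoremintro}

In particular, the finite quivers that occur depend only on the genus and the weights. They do not depend on the moduli of the curve, the position of the orbifold points, or the characteristic. In positive genus the recursion can be solved.

\begin{theoremintro}[See Theorem~\ref{th_hirsch} and Corollaries~\ref{cor_schur}, \ref{cor_positive}]
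\label{th_B}
Let $g\ge1$. Then $h(\alpha,\beta)=\max(0,\chi(\alpha,\beta))$ for all bundle types, and $\alpha$ is Schur unless $g=1$, $\chi(\alpha,\alpha)=0$ and $\gcd(r,d)>1$.

In particular, consider a quiver with at most $|\kk|$ vertices and $q_{ij}$ arrows from $i$ to $j$. It comes from a thick subcategory without torsion sheaves if and only if
$$q_{ij}=\delta_{ij}+(g-1)r_ir_j+r_id_j-r_jd_i+\sum_x\sum_{a>b}m^j_{x,a}m^i_{x,b}$$
for some bundle types $(r_i,d_i,(m^i_{x,a}))$, where for $g=1$ we require $\gcd(r_i,d_i)=1$ whenever $q_{ii}=1$.
\end{theoremintro}

The abelian category $\moddo\kk Q$ determines $Q$, but its derived category need not. Our last result describes the ambiguity. A \emph{reflection} reverses all arrows at a source or a sink. Call a vertex \emph{cyclic} if it lies on an oriented cycle, possibly a loop, and consider the following condition on a quiver:
\begin{itemize}
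\item[(F)] there are finitely many arrows from any vertex to any vertex, and all but finitely many vertices are cyclic.
\end{itemize}
It holds for all finite quivers and for all quivers $Q(\bu)$.

\begin{theoremintro}[See Theorem~\ref{th_refl}]
\label{th_C}
If $Q$ and $Q'$ satisfy \textup{(F)}, then $D^b_0(\kk Q)\cong D^b_0(\kk Q')$ if and only if $Q'$ is obtained from $Q$, up to isomorphism, by finitely many reflections.
\end{theoremintro}

Let us indicate the methods and their origin. By~\cite{E}, realizing a quiver amounts to finding sheaves with scalar endomorphisms and no morphisms between each other. We look for them among general bundles. The study of the kernel and cokernel of a general morphism, and the shape of~\eqref{eq_rec}, come from Schofield's work on quivers~\cite{Sch}. Crawley-Boevey~\cite{CB} carried that theory over to weighted projective lines, and obtained a recursive algorithm in characteristic zero; see also Belkale's quantum Horn theorem~\cite{Be}. Propositions~\ref{prop_rec} and~\ref{prop_brick} are versions of these results for any genus and characteristic. Proposition~\ref{prop_uniform} then handles infinite families, even over a countable field.

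For $w=1$ and $g\ge2$, the formula for $h$ in Theorem~\ref{th_B} is Hirschowitz's theorem~\cite{Hi}; see \cite{RT} and \cite[Th. A.7]{Ho}, whose strategy we follow. On stacky curves, a vanishing of $\Hom$ after passing to a large multiple of one type is proved in~\cite{DHMT}. The additional ingredient which gives the exact statement is that the local terms in~\eqref{eq_chi}, divided by the ranks, obey a triangle inequality (Lemma~\ref{lemma_triangle}).

For finite acyclic quivers Theorem~\ref{th_C} is due to Happel~\cite[Cor. 4.8]{Ha}, and we use his result. It is known in great generality that reflections give derived equivalences, see~\cite{GS}. Our contribution here is the converse in the presence of cycles.

\subsection{Open question}
For $g\ge1$, a finite search decides whether a given finite quiver occurs on $\X$ (Corollary~\ref{cor_finite}). For $g=0$, Theorem~\ref{th_A} enumerates all quivers that occur, but we do not bound the ranks in terms of the quiver. We do not know a decision procedure for a given quiver on a wild weighted line.

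\subsection{Outline}
Section~\ref{section_background} contains the facts that we quote. Sections~\ref{section_general} and~\ref{section_bricks} compute morphisms and endomorphisms of general bundles. Section~\ref{section_refl}, which is independent of these two, proves Theorem~\ref{th_C}. The classification is assembled in Section~\ref{section_main} and illustrated in Section~\ref{section_examples}.

\section{Background, conventions, notation}
\label{section_background}

All categories and equivalences are $\kk$-linear. A \emph{brick} is an object $E$ with $\End(E)=\kk$.

\subsection{Quiver-like and big categories}
A family $\{t_i\}$ in a triangulated category is \emph{vertex-like} if the $t_i$ are bricks, $\Hom(t_i,t_j)=0$ for $i\ne j$, and $\Hom^p(t_i,t_j)=0$ for all $i,j$ and $p\ne0,1$. Its \emph{$\Ext$-quiver} has $\dim\Hom^1(t_j,t_i)$ arrows from $i$ to $j$. The category $\moddo\kk Q$ is hereditary and of finite length, and its simple objects form a vertex-like family with $\Ext$-quiver $Q$.

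\begin{theorem}[{\cite[Th. 4.12, Cor. 4.14]{E}}]
\label{th_vertex}
Let $\cT$ be an algebraic triangulated category, generated as a thick subcategory by a vertex-like family with $\Ext$-quiver $Q$. Then there is an equivalence $\cT\cong D^b_0(\kk Q)$ taking this family to the simple modules. If $\cT$ is a thick subcategory of $D^b(\coh\X)$ and the family consists of sheaves, then also $\cT\cap\coh\X\cong\moddo\kk Q$, with the family as simple objects.
\end{theorem}

By \cite[Prop. 4.6]{E}, for connected $Q$ the category $D^b_0(\kk Q)$ has a strong generator exactly when $Q$ is acyclic with finitely many vertices. By \cite[Prop. 7.7]{E}, if $\cT$ is big then $\cT\cap\coh\X$ has a direct factor equivalent to some $\coh(X,w')$, so it is not of finite length.

\subsection{Sheaves on weighted projective curves}
For the following facts see \cite{GL}, \cite{Le}, \cite{RvdB}, and \cite[Sect. 5, 6]{E}. We view $\coh\X$ as the category of coherent modules over a sheaf of hereditary orders on $X$. It is $\Ext$-finite and hereditary. Hence, for a subobject $A'\subset A$ and a quotient $B\to B'$,
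\begin{equation}
\label{eq_onto}
\Ext^1(A,B)\to\Ext^1(A',B')\quad\text{is surjective.}
\end{equation}
Every sheaf is a quotient of a vector bundle, and splits into a vector bundle and a torsion sheaf. Subsheaves of bundles are bundles. For a bundle $E$ and a torsion sheaf $M$ one has $\Hom(M,E)=\Ext^1(E,M)=0$.

A vector bundle on $\X$ is the same as a vector bundle $E$ on $X$ with flags
$$E|_x=E_x^0\supset E^1_x\supset\ldots\supset E_x^{w(x)}=0,$$
and this holds in families as well. Its \emph{type} consists of the rank and degree of $E$ and the numbers $m_{x,a}=\dim E_x^a/E_x^{a+1}$. Types are additive in exact sequences. Morphisms $E\to F$ are the sections of the locally free subsheaf of flag-preserving maps in $\mathcal Hom_X(E,F)$. The colength of this subsheaf is the last sum in~\eqref{eq_chi}, and by Riemann--Roch \eqref{eq_chi} is the Euler form $\dim\Hom-\dim\Ext^1$. Passing to the dual bundle with the annihilator flags is an anti-equivalence of the category of bundles.

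The torsion sheaves at $x$ form a uniserial category with simple objects $S_{x,a}$, $a\in\mathbb Z/w(x)$. We number them so that $\dim\Hom(E,S_{x,a})=m_{x,a}$. Then Serre duality reads $\Ext^1(A,B)\cong\Hom(B,\tau A)^*$ with $\tau S_{x,a}=S_{x,a-1}$. The torsion bricks are the indecomposable sheaves with composition factors $S_{x,a},S_{x,a-1},\ldots,S_{x,a-l+1}$, listed from the top, where $l\le w(x)$. The \emph{type} of this sheaf is the arc $u=(x,a,l)$, and we put $\tau u=(x,a-1,l)$.

Let $\alpha$ be a bundle type, and let $u=(x,a,l)$ and $v=(y,b,n)$ be arcs. For \emph{any} sheaves of these types, the dimensions $h$ of $\Hom$ and $e$ of $\Ext^1$ are
\begin{gather}
\label{eq_arc1}
h(\alpha,u)=\sum_{t=0}^{l-1}m_{x,a-t},\qquad e(u,\alpha)=h(\alpha,\tau u),\qquad h(u,\alpha)=e(\alpha,u)=0,\\
\label{eq_arc2}
\begin{gathered}
h(u,v)=\delta_{xy}\cdot\#\{t\mid 1\le t\le\min(l,n),\ t\equiv a-b+n \bmod w(x)\},\\
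e(u,v)=h(v,\tau u).
\end{gathered}
\end{gather}
In~\eqref{eq_arc1} indices are taken modulo $w(x)$, and in~\eqref{eq_arc2} the number $t$ is the length of the image.

\subsection{General bundles}
Let $\Bun_\alpha$ be the stack of bundles of type $\alpha$. A \emph{chart} of a stack is a smooth morphism to it from a smooth irreducible variety. A property holds for a \emph{general} bundle, or tuple of bundles, if it holds on a non-empty open substack. We use three standard facts.
\begin{itemize}
\item[(G1)] The stack $\Bun_\alpha$ is smooth and irreducible. Indeed, it is fibred in products of flag varieties over the stack of bundles of rank $r$ and degree $d$ on $X$, which has these properties (see, e.g., \cite{Ho}). Moreover, any collection of fewer than $|\kk|$ non-empty open substacks has a common $\kk$-point, since an irreducible variety is not covered by fewer than $|\kk|$ proper closed subsets.
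\item[(G2)] For families of bundles $E_t,F_t$ over a smooth variety $T$, the dimensions of $\Hom(E_t,F_t)$ and $\Ext^1(E_t,F_t)$ are upper semicontinuous. If they are constant, the spaces $\Hom(E_t,F_t)$ form a vector bundle on $T$ which commutes with arbitrary base change. This is cohomology and base change for the sheaf of flag-preserving maps.
\item[(G3)] Let $A$ be a subsheaf of $E=E_{t_0}$ with $\Ext^1(A,E/A)=0$. Then the relative Quot scheme is smooth over $T$ at $E/A$, because the obstructions lie in this group. So $A$ extends, with flat quotient, over an \'etale neighbourhood of $t_0$. In particular, a general bundle of the type of $E$ has a subsheaf of the type of $A$.
\end{itemize}
Write $\ext(\alpha,\beta)$ for the minimum of $\dim\Ext^1(E,F)$ over bundles of types $\alpha$ and $\beta$. It is attained by a general pair.

\section{Morphisms between general bundles}
\label{section_general}

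\subsection{A general morphism}
The next lemma is modelled on \cite{Sch} and \cite{RT}. Its proof does not use generic smoothness, so it is valid in all characteristics.

\begin{lemma}
\label{lemma_general}
For any bundle types $\alpha,\beta$ there are bundles $E,F$ of these types with $\dim\Ext^1(E,F)=\ext(\alpha,\beta)$ and a morphism $\phi\colon E\to F$ whose kernel $K$, image $I$ and cokernel $C$ satisfy
$$\Ext^1(K,I)=\Ext^1(I,C)=\Hom(K,C)=0,\qquad\Ext^1(E,F)\cong\Ext^1(K,C).$$
\end{lemma}
\begin{proof}
Take a chart $T$ of $\Bun_\alpha\times\Bun_\beta$ on which $\dim\Ext^1$ is minimal, and let $H\to T$ be the vector bundle of morphisms from (G2). By generic flatness, the cokernel of the universal morphism on $X\times H$ is flat over a dense open subset $H^\circ\subset H$. Let $\phi\colon E\to F$ be a point of $H^\circ$. By a \emph{deformation} of $\phi$ we mean a commutative diagram with exact rows
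$$\begin{CD}
0@>>>E@>>>\widetilde E@>>>E@>>>0\\
@. @V{\phi}VV @V{\widetilde\phi}VV @V{\phi}VV\\
0@>>>F@>{\iota}>>\widetilde F@>>>F@>>>0.
\end{CD}$$
The rows are families over $\kk[\varepsilon]/(\varepsilon^2)$, so they are induced by a tangent vector to $T$. By (G2), the choices of $\widetilde\phi$ are the lifts of this vector to $H$ at the point $\phi$. Such lifts exist, and for each of them $\coker\widetilde\phi$ is flat over $\kk[\varepsilon]/(\varepsilon^2)$. Flatness means that $C\to\coker\widetilde\phi$ is injective. Thus:
\begin{itemize}
\item[(a)] any $\xi\in\Ext^1(E,E)$ and $\eta\in\Ext^1(F,F)$ are the rows of a deformation, and hence $\phi\xi=\eta\phi$;
\item[(b)] for every deformation, the connecting morphism $K\to C$ is zero.
\end{itemize}

Take any $\xi,\eta$ and a deformation as in (a). By (b), $\ker\widetilde\phi$ is a self-extension of $K$. So the restriction of $\xi$ to $K$ comes from $\Ext^1(K,K)$, and it vanishes in $\Ext^1(K,I)$. Likewise $\coker\widetilde\phi$ is a self-extension of $C$, so $\eta$ vanishes in $\Ext^1(I,C)$. By~\eqref{eq_onto}, both of these groups are zero.

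Taking $\eta=0$ in (a) gives $\phi\xi=0$ for all $\xi$. By~\eqref{eq_onto}, the map $\Ext^1(E,I)\to\Ext^1(E,F)$ is then zero, whence $\Ext^1(E,F)\cong\Ext^1(E,C)$. The latter group is isomorphic to $\Ext^1(K,C)$, because $\Ext^1(I,C)=0$.

Finally, let $f\colon K\to C$ be any morphism. It lifts to $f'\colon K\to F$, since $\Ext^1(K,I)=0$. Let $\zeta\in\Ext^1(I,K)$ be the class of $E$. By~\eqref{eq_onto}, there is a self-extension $\widetilde F$ of $F$ whose class restricts to $f'\zeta\in\Ext^1(I,F)$. This means that $\phi$ lifts to $\psi\colon E\to\widetilde F$ with $\psi|_K=\iota f'$. Then $\widetilde E=E\oplus E$ and $\widetilde\phi=(\iota\phi,\psi)$ form a deformation with connecting morphism $f$. By (b), $f=0$.
\end{proof}

\begin{prop}
\label{prop_rec}
One has $\ext(\alpha,\beta)=e(\alpha,\beta)$. Hence $h(\alpha,\beta)$ is the minimal, and the general, value of $\dim\Hom(E,F)$ for bundles of types $\alpha,\beta$.
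\end{prop}
\begin{proof}
We use induction on the rank of $\alpha$. Thus $e$ may be replaced by $\ext$ in the definition of $\Sub(\alpha)$. Applying (G3) to a direct sum, we see that for $\kappa\in\Sub(\alpha)$ a general $E$ of type $\alpha$ has a subsheaf of type $\kappa$. By~\eqref{eq_onto}, $\ext(\alpha,\beta)\ge-\chi(\kappa,\beta)$. It remains to find an element of $\Sub(\alpha)$ for which the opposite inequality holds.

Take $\phi$ from Lemma~\ref{lemma_general}. If $K=0$ then $\ext(\alpha,\beta)=0$. If $I=0$ then $\Hom(E,F)=\Hom(K,C)=0$, so $\ext(\alpha,\beta)=-\chi(\alpha,\beta)$. Otherwise the type $\kappa$ of $K$ lies in $\Sub(\alpha)$ and has smaller rank than $\alpha$. Let $(K',F')$ be a general pair of types $\kappa,\beta$. Since $\Ext^1(I,C)=0$, the bundle $F'$ has a subsheaf $I'$ of the type of $I$. Therefore
$$\ext(\kappa,\beta)\ge\dim\Ext^1(K',F'/I')\ge-\chi(K,C)=\ext(\alpha,\beta).$$
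By induction, $\ext(\kappa,\beta)=-\chi(\lambda,\beta)$ for some $\lambda\in\Sub(\kappa)$.

We check that $\lambda\in\Sub(\alpha)$, and may assume $\lambda\ne0,\kappa$. A general bundle of type $\kappa$ has a subsheaf of type $\lambda$, so $\ext(\kappa,\alpha-\kappa)=0$ and~\eqref{eq_onto} give $\ext(\lambda,\alpha-\kappa)=0$. Also $\ext(\lambda,\kappa-\lambda)=0$. Thus $\Ext^1(L,A\oplus B)=0$ for a general triple $L,A,B$ of types $\lambda,\alpha-\kappa,\kappa-\lambda$, and $\ext(\lambda,\alpha-\lambda)=0$.
\end{proof}

\subsection{Positive genus}
Let $\bar\chi(\alpha,\beta)$ denote $\chi(\alpha,\beta)$ divided by the product of the two ranks.

\begin{lemma}
\label{lemma_triangle}
For any bundle types, $\bar\chi(\alpha,\gamma)\ge\bar\chi(\alpha,\beta)+\bar\chi(\beta,\gamma)+g-1$.
\end{lemma}
\begin{proof}
At a point $x$, the multiplicities of a type divided by its rank form a probability distribution on $\{0,\ldots,w(x)-1\}$. Let $a_x,b_x,c_x$ be independent random variables with the distributions given by $\alpha,\beta,\gamma$. In the following difference the terms containing degrees cancel, and~\eqref{eq_chi} gives
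\begin{multline*}
\bar\chi(\alpha,\gamma)-\bar\chi(\alpha,\beta)-\bar\chi(\beta,\gamma)\\
=g-1+\sum_x\bigl(\Pr(a_x>b_x)+\Pr(b_x>c_x)-\Pr(a_x>c_x)\bigr).
\end{multline*}
Every summand is non-negative, because $a>c$ forces $a>b$ or $b>c$.
\end{proof}

\begin{theorem}
\label{th_hirsch}
Let $g\ge1$. For a general pair of bundles $E,F$ of any types $\alpha,\beta$, at least one of $\Hom(E,F)$ and $\Ext^1(E,F)$ vanishes. That is,
$$h(\alpha,\beta)=\max(0,\chi(\alpha,\beta)),\qquad e(\alpha,\beta)=\max(0,-\chi(\alpha,\beta)).$$
\end{theorem}
\begin{proof}
Take $\phi$ from Lemma~\ref{lemma_general}, and let $C'$ be a torsion-free summand of $C$ with torsion complement. Then $\Ext^1(E,F)\cong\Ext^1(K,C')$, which vanishes if $K=0$ or $C'=0$. If $I=0$ then $\Hom(E,F)=0$. In the remaining case $K,I,C'$ are non-zero bundles with $\chi(K,I)\ge0$ and $\chi(I,C')\ge0$. Lemma~\ref{lemma_triangle} yields $\chi(K,C')\ge0$. As $\Hom(K,C')=0$, we get $\Ext^1(K,C')=0$.
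\end{proof}

\subsection{One open set for all types}
The next statement holds in any genus. It is needed for infinite quivers.

\begin{prop}
\label{prop_uniform}
For every $\alpha$ there is a non-empty open substack $U_\alpha\subset\Bun_\alpha$ with the following property. Let $E\in U_\alpha$ and let $\beta$ be any bundle type with $h(\alpha,\beta)=h(\beta,\alpha)=0$. Then $\Hom(E,F)=\Hom(F,E)=0$ for a general $F$ of type $\beta$.
\end{prop}
\begin{proof}
By duality and (G1), (G2), it suffices to find a non-empty open $U$ such that for $E\in U$ and $h(\alpha,\beta)=0$ there is one bundle $F$ of type $\beta$ with $\Hom(E,F)=0$.

By~\eqref{eq_rec}, $h(\alpha,\beta)=0$ means that $\chi(\alpha-\kappa,\beta)\le0$ for all $\kappa\in\Sub(\alpha)$. Among the $\kappa\in\Sub(\alpha)$ with given rank and multiplicities there is one of maximal degree, and its inequality implies the others. So finitely many inequalities suffice. Consider all integer vectors $\beta=(r,d,(m_{x,a}))$ with $m_{x,a}\ge0$ and $\sum_am_{x,a}=r$ which satisfy them, now allowing $r=0$. By Gordan's lemma they form a finitely generated monoid. The inequality for $\kappa=0$ shows that its elements of rank zero have the form $(0,-n,0)$ with $n\ge0$.

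Let $\beta_1,\ldots,\beta_s$ be the generators of positive rank. By Proposition~\ref{prop_rec}, we can choose a bundle $F_j$ of type $\beta_j$ which receives no non-zero morphisms from some bundle of type $\alpha$. Then
$$U=\{E\mid\Hom(E,F_j)=0\text{ for all }j\}$$
is open and non-empty. Any bundle type $\beta$ in the monoid equals $\sum n_j\beta_j+(0,-n,0)$ with $n_j,n\ge0$. For $F$ we take a subsheaf of $\bigoplus F_j^{\oplus n_j}$ whose quotient has length $n$ and is supported at a point of weight $1$.
\end{proof}

\section{Types of bricks}
\label{section_bricks}

For quivers the following criterion goes back to Kac~\cite{Kac}, see also \cite[Sect. 2]{Sch}. For weighted lines in characteristic zero it is contained in \cite[Th. 1.2, Cor. 1.4]{CB}.

\begin{prop}
\label{prop_brick}
There is a brick of bundle type $\alpha$ if and only if $\alpha$ is Schur. In this case a general bundle of type $\alpha$ is a brick.
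\end{prop}
\begin{proof}
Bricks form an open substack by (G2). Suppose $\alpha$ is not Schur. By Proposition~\ref{prop_rec} there is a bundle $A\oplus B$ of type $\alpha$ with $A,B\ne0$ and $\Ext^1(A,B)=\Ext^1(B,A)=0$. By (G3), both summands extend over an \'etale neighbourhood in a chart, and after shrinking it they remain complementary. So a general bundle is decomposable, and by irreducibility there are no bricks.

Now let $\alpha$ be Schur, and let $U\subset\Bun_\alpha$ be the open substack where $\dim\End$ is minimal. Let $E\in U$. By (G2), every endomorphism of $E$ extends to every first order deformation of $E$, that is, it commutes with $\Ext^1(E,E)$. If $E=A\oplus B$, applying this to the projector onto $A$ gives $\Ext^1(A,B)=\Ext^1(B,A)=0$. Hence all bundles in $U$ are indecomposable.

Suppose $E\in U$ is not a brick. Then the local algebra $\End(E)$ contains $\phi\ne0$ with $\phi^2=0$. Its image $I$ lies in its kernel $K$, and $E$ is an extension of $I$ by $K$. By~\eqref{eq_onto} there is an extension $0\to K\to\widetilde K\to K\to0$ in which the preimage of $I$ is isomorphic to $E$. By smoothness of the stack of bundles, there is a family of bundles $(K_t)$ over a connected smooth curve $T$ whose restriction to a double point $2t_0$ is $\widetilde K$.

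Let $D\subset T\times T$ be the sum of the diagonal and the divisor $\{t_0\}\times T$. It is finite and flat of degree $2$ over the second factor. Pull the family back to $D$ along the first projection and push it forward along the second. We obtain a family of bundles over $T$ with fibre $K\oplus K_t$ at $t\ne t_0$ and fibre $\widetilde K$ at $t_0$. Restriction to $\{t_0\}\times T$ maps it onto the constant family $K$, and hence onto the constant family $K/I$. The kernel of the latter map is a flat family with fibre $I\oplus K_t$ at $t\ne t_0$ and fibre $E$ at $t_0$. Since $U$ is open, it contains a decomposable bundle, a contradiction.
\end{proof}

Call a bundle type \emph{pure} if at each point only one of its multiplicities is non-zero. For $g=1$ this is equivalent to $\chi(\alpha,\alpha)=0$.

\begin{corollary}
\label{cor_schur}
For $g\ge2$ all bundle types are Schur. For $g=1$ the types that are not Schur are exactly the pure types with $\gcd(r,d)>1$.
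\end{corollary}
\begin{proof}
By Theorem~\ref{th_hirsch}, $\alpha$ is not Schur if and only if $\alpha=\beta+\gamma$ with $\chi(\beta,\gamma)\ge0$ and $\chi(\gamma,\beta)\ge0$. Marking the data of $\beta$ and $\gamma$ by one and two primes, we have
\begin{equation}
\label{eq_sym}
\chi(\beta,\gamma)+\chi(\gamma,\beta)=(2-2g)r'r''-\sum_x\sum_{a\ne b}m'_{x,a}m''_{x,b}.
\end{equation}
So the two inequalities hold exactly when $g=1$, the type $\beta+\gamma$ is pure, and $r'd''=r''d'$. A pure type has such a decomposition if and only if $\gcd(r,d)>1$.
\end{proof}

\section{Equivalences between quiver-like categories}
\label{section_refl}

In this section all quivers satisfy (F). Let $\cD$ be a quiver-like triangulated category. A \emph{quiver heart} with quiver $Q$ is the essential image $\cA\subset\cD$ of $\moddo\kk Q$ under an exact equivalence $D^b_0(\kk Q)\to\cD$. We denote its simple objects by $S_j$. Since $\cA$ is hereditary, each indecomposable $Y\in\cD$ lies in $\cA[n]$ for a unique $n=\deg_\cA Y$.

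\subsection{Reflections}
The following is the usual reflection construction.

\begin{lemma}
\label{lemma_refl}
Let $\cA$ be a quiver heart and $v$ a source of its quiver. For $j\ne v$ let
$$0\to S_v^{\oplus n_j}\to S'_j\to S_j\to0,\qquad n_j=\dim\Ext^1(S_j,S_v),$$
be the universal extension, and put $S'_v=S_v[1]$. These objects are the simple objects of a quiver heart $\cA'$, whose quiver is obtained by reflection at $v$. Every indecomposable $Y\in\cA$ other than $S_v$ lies in $\cA'$.
\end{lemma}
\begin{proof}
The object $S_v$ is projective in $\cA$. For $i,j\ne v$ we have $\Hom^\bullet(S_v,S_j)=0$, and $\Hom^\bullet(S'_i,S_v)=0$ by universality. Hence
\begin{equation}
\label{eq_refl}
\Hom^\bullet(S'_i,S'_j)\cong\Hom^\bullet(S'_i,S_j)\cong\Hom^\bullet(S_i,S_j),
\end{equation}
and $\Hom^\bullet(S'_v,S'_j)$ is $\kk^{n_j}$ placed in degree $1$. So the new family is vertex-like, has the reflected $\Ext$-quiver, and generates $\cD$. Theorem~\ref{th_vertex} provides $\cA'$.

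The triangles $S'_j\to S_j\to (S'_v)^{\oplus n_j}$ show that $S_j\in\cA'$ for $j\ne v$, while $S_v\in\cA'[-1]$. Thus $Y$ lies in $\cA'$ or in $\cA'[-1]$. In the second case $Y[1]$ has a non-zero morphism to a simple object of $\cA'$, which for degree reasons must be $S_v[1]$. A non-zero morphism $Y\to S_v$ is a split epimorphism, so $Y\cong S_v$.
\end{proof}

The dual construction applies to sinks. Reflections preserve connectedness, the oriented cycles, and condition (F).

\subsection{A preorder on indecomposable objects}
Let $\preceq$ be the preorder on indecomposable objects of $\cD$ generated by the relations
$$Y\preceq Z\quad\text{if}\quad\Hom(Y,Z)\ne0\quad\text{or}\quad\Hom^1(Z,Y)\ne0.$$
Write $Y\sim Z$ if $Y\preceq Z\preceq Y$. The preorder does not depend on a heart, it is reversed in $\cD^{\mathrm{op}}$, and $Y\preceq Y[1]$. For every quiver heart $\cA$, heredity shows that $Y\preceq Z$ implies $\deg_\cA Y\le\deg_\cA Z$.

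\begin{lemma}
\label{lemma_class}
Let the quiver of $\cA$ be connected and contain an oriented cycle. Then the simple objects at all cyclic vertices lie in one $\sim$-class $R(\cA)$. This class does not change under reflections of $\cA$.
\end{lemma}
\begin{proof}
An arrow $j\to i$ gives $S_j\preceq S_i$, so the simple objects on one oriented cycle are equivalent. It remains to compare two disjoint oriented cycles $Z,Z'$ without repeated vertices. Choose a shortest unoriented path $v_0,\ldots,v_n$ from $Z$ to $Z'$.

Let $V$ be the uniserial nilpotent representation of $Z$ with basis $p\mapsto y_0\mapsto q$, where $y_0$ sits at $v_0$. Let $V'$ be the similar representation of $Z'$ with basis $p'\mapsto y_n\mapsto q'$, where $y_n$ sits at $v_n$. For $0<s<n$ place a line $\kk y_s$ at $v_s$. Let the $s$-th arrow of the path send one of $y_{s-1},y_s$ to the other, as its orientation dictates, and kill all other basis vectors. Let the arrows outside $Z$, $Z'$ and the path act by zero.

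The resulting representation $Y$ is nilpotent, since the basis vectors and the maps between them form a tree. An idempotent endomorphism of $Y$ equals $0$ or $1$ on each of $V$, $V'$ and the lines $\kk y_s$, and the arrows of the path force these values to agree. So $Y$ is indecomposable. The vectors $q$ and $p$ give a simple subobject and a simple quotient of $Y$ at vertices of $Z$. Hence $Y$ is equivalent to the simple objects on $Z$. The same holds for $Z'$, which proves the first claim.

Consider a reflection at a source, and an arrow $j\to i$ on an oriented cycle. Then $\Hom(S'_i,S_i)\ne0$, and $\Hom^1(S'_i,S_j)\ne0$ by~\eqref{eq_refl}. Thus $S_j\preceq S'_i\preceq S_i\sim S_j$, and $R(\cA')=R(\cA)$. The case of a sink is dual.
\end{proof}

\begin{lemma}
\label{lemma_plus}
Let $\cA$ be as in Lemma~\ref{lemma_class}, and let $S\in R(\cA)$.
\begin{enumerate}
\item Finitely many reflections turn $\cA$ into a quiver heart $\cA^+$ such that an indecomposable $Y\in\cD$ satisfies $\deg_{\cA^+}Y\ge0$ if and only if $S\preceq Y$.
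\item Every indecomposable $Y\in\cA$ with $\Ext^1(Y,Y)\ne0$ belongs to $R(\cA)$, and such objects exist.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Reflect at sources as long as possible. A cyclic vertex is never used. Between two reflections at one vertex, each of its neighbours must be used. So a vertex at distance $n$ from the set of cyclic vertices is used at most $n$ times. By (F), the process stops at a heart $\cA^+$ whose quiver has no sources.

In this quiver, going backwards along arrows from any vertex we reach a cyclic vertex, again by (F). Since $R(\cA^+)=R(\cA)$, all simple objects of $\cA^+$ are $\succeq S$. The same then holds for all indecomposable objects of $\cA^+$, as they have simple subobjects, and for their positive shifts. The converse holds because $\deg_{\cA^+}$ is monotone and vanishes on $R(\cA^+)$.

(2) Dually, reflections at sinks give a heart $\cA^-$ all of whose indecomposable objects are $\preceq S$. By Lemma~\ref{lemma_refl} and its dual, a reflection removes from the heart only one indecomposable object, and this object has no self-extensions. Hence $Y\in\cA^+\cap\cA^-$, and $Y\sim S$. An example of such $Y$ is the uniserial representation going once round an oriented cycle without repeated vertices.
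\end{proof}

\begin{theorem}
\label{th_refl}
Let $Q,Q'$ satisfy \textup{(F)}. There is an exact equivalence $D^b_0(\kk Q)\cong D^b_0(\kk Q')$ if and only if finitely many reflections turn $Q$ into a quiver isomorphic to $Q'$.
\end{theorem}
\begin{proof}
The ``if'' part is Lemma~\ref{lemma_refl} and its dual. For the converse, let $\cA,\cB\subset\cD$ be quiver hearts with quivers $Q,Q'$.

Assume first that both quivers are connected and have oriented cycles. Take an indecomposable $Y\in\cB$ with $\Ext^1(Y,Y)\ne0$. After shifting $\cB$ we may assume $Y\in\cA$. Then $R(\cA)=R(\cB)$ by Lemma~\ref{lemma_plus}(2). By Lemma~\ref{lemma_plus}(1), applied to all shifts of an object, $\deg_{\cA^+}=\deg_{\cB^+}$. So $\cA^+=\cB^+$, and the quivers of these hearts are isomorphic.

In general, the equivalence relation generated by $\preceq$ partitions the indecomposable objects of $\cD$ according to the connected components of $Q$, and likewise for $Q'$. So the components are matched in pairs with equivalent derived categories. A component without oriented cycles is finite by (F). Such components are recognized by the existence of a strong generator, so they are matched with each other. For them the statement is Happel's theorem~\cite[Cor. 4.8]{Ha}, and the other pairs were treated above. Only finitely many components have a source or a sink, so finitely many reflections are used in total.
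\end{proof}

\section{Main results}
\label{section_main}

\subsection{Main theorem}

\begin{theorem}
\label{th_main}
Let $\X$ be a weighted projective curve.
\begin{enumerate}
\item Let $\cT\subset D^b(\coh\X)$ be a thick subcategory which is not big, and let $\cS=\cT\cap\coh\X$. Then the types of the simple objects of $\cS$ form a configuration $\bu$, and
$$\cT\cong D^b_0(\kk Q(\bu)),\qquad\cS\cong\moddo\kk Q(\bu).$$
\item Every configuration is obtained from such a subcategory.
\end{enumerate}
Thus $\moddo\kk Q$ is equivalent to $\cT\cap\coh\X$ for some thick $\cT$ if and only if $Q\cong Q(\bu)$ for some configuration $\bu$.
\end{theorem}
\begin{proof}
(1) By Theorem~\ref{th_E}, $\cS$ has finite length. Its simple objects $E_i$, $i\in J$, generate $\cT$, and they form a vertex-like family by Schur's lemma. Each $E_i$ is a bundle or a torsion brick, so it has a type $u_i$. Bundle types among the $u_i$ are Schur by Proposition~\ref{prop_brick}. For $i\ne j$ we have $h(u_i,u_j)=0$ by Proposition~\ref{prop_rec}, \eqref{eq_arc1} and~\eqref{eq_arc2}. There are only $|\kk|$ isomorphism classes of coherent sheaves, so $|J|\le|\kk|$. Finally,
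\begin{equation}
\label{eq_arrows}
\dim\Ext^1(E_j,E_i)=\delta_{ij}-\chi(u_j,u_i),
\end{equation}
and Theorem~\ref{th_vertex} gives the equivalences.

(2) Let $(u_i)_{i\in J}$ be a configuration. If $u_i$ is an arc, let $E_i$ be the corresponding torsion brick. Well-order the remaining indices so that each has fewer than $|\kk|$ predecessors. By transfinite induction we choose bricks $E_i\in U_{u_i}$ such that $\Hom(E_i,E_j)=\Hom(E_j,E_i)=0$ for all $j<i$.

For each $j<i$, the required vanishing is a non-empty open condition on $E_i$. This follows from Proposition~\ref{prop_uniform}, since $E_j\in U_{u_j}$. Being a brick is a non-empty open condition by Proposition~\ref{prop_brick}, and so is lying in $U_{u_i}$. These are fewer than $|\kk|$ conditions, so $E_i$ exists by (G1).

If $i\ne j$ and one of $u_i,u_j$ is an arc, then $\dim\Hom(E_i,E_j)=h(u_i,u_j)=0$ automatically. Hence $\{E_i\}_{i\in J}$ is vertex-like and satisfies~\eqref{eq_arrows}. Let $\cT$ be the thick subcategory it generates. By Theorem~\ref{th_vertex}, $\cT\cap\coh\X$ has finite length and its simple objects are the $E_i$. In particular, $\cT$ is not big.

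The last assertion follows because big subcategories do not give abelian categories of finite length, and $\moddo\kk Q$ determines $Q$.
\end{proof}

\begin{corollary}
Let $Q$ be any quiver. Then $D^b_0(\kk Q)$ is equivalent to a non-big thick subcategory of $D^b(\coh\X)$ if and only if $Q$ is obtained from some $Q(\bu)$ by finitely many reflections. Two non-big thick subcategories are equivalent if and only if their quivers are related by finitely many reflections.
\end{corollary}
\begin{proof}
By Theorems~\ref{th_main} and~\ref{th_refl}, it suffices to check that $Q$ satisfies (F) whenever $D^b_0(\kk Q)$ embeds as a thick subcategory. The numbers of arrows are finite, as $\coh\X$ is $\Ext$-finite. A finite set of non-cyclic vertices can be ordered so that the matrix of the Euler form on its simple objects is unitriangular. On the other hand, $K_0(\coh\X)$ is generated by bundles, so by~\eqref{eq_chi} its Euler form has rank at most $2+\sum_x(w(x)-1)$. This bounds the number of non-cyclic vertices.
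\end{proof}

\subsection{Curves of positive genus}
Theorem~\ref{th_hirsch} and Corollary~\ref{cor_schur} give the following description at once. Together with Theorem~\ref{th_main}, it completes the proof of Theorem~\ref{th_B}.

\begin{corollary}
\label{cor_positive}
Let $g\ge1$. A family of at most $|\kk|$ arcs and bundle types is a configuration if and only if
\begin{enumerate}
\item $h(u_i,u_j)=0$ whenever $i\ne j$ and $u_j$ is an arc;
\item $\chi(u_i,u_j)\le0$ whenever $i\ne j$ and $u_i,u_j$ are bundle types;
\item for $g=1$, every pure type in the family has coprime rank and degree.
\end{enumerate}
\end{corollary}

\begin{corollary}
\label{cor_finite}
Let $g\ge1$ and let $Q$ be a finite quiver with $N$ arrows. If $Q$ is the quiver of a configuration, then it is the quiver of one in which all ranks are at most $N$. Consequently, a finite search decides whether $Q$ occurs on $\X$.
\end{corollary}
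\begin{proof}
Let $u_i$ be a bundle type of rank $r$. The number of loops at $i$ is
$$1+(g-1)r^2+\sum_x\sum_{a>b}m_{x,a}m_{x,b},$$
which is at least $r$ unless $g=1$ and $u_i$ is pure. In the latter case, by~\eqref{eq_sym} and~\eqref{eq_arc1}, the number of arrows joining $i$ to any other vertex is divisible by $r$. So $r\le N$, or $i$ is joined to no other vertex.

If $i$ is joined to no other vertex, the proof of Corollary~\ref{cor_schur} shows that all bundle types in the configuration are proportional to $u_i$. By Corollary~\ref{cor_positive}(3) they are equal to $u_i$. Replace them all by the type of rank $1$ and degree $0$ with non-zero multiplicities in the same positions. This gives a configuration with the same quiver.

The substitution $d_j\mapsto d_j+nr_j$ preserves $\chi$, so we may assume $0\le d_i<r_i$ for one bundle vertex $i$. The other degrees are then determined by $Q$, the ranks and the multiplicities. Since points of weight $1$ are interchangeable, finitely many cases remain.
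\end{proof}

\section{Examples}
\label{section_examples}

\begin{example}
Let $g=1$, with a single orbifold point $x$ of weight $2$. A bundle type is given by $p=m_{x,0}$, $q=m_{x,1}$ and $d$, and has rank $r=p+q$. The quiver of a configuration of bundle types has
$$\delta_{ij}+p_iq_j+r_id_j-r_jd_i$$
arrows from $i$ to $j$. For instance, a single vertex with any positive number of loops occurs on this curve. On an elliptic curve without weights, only disjoint unions of one-loop quivers occur.
\end{example}

\begin{example}
The closed formula of Theorem~\ref{th_B} fails for $g=0$, even for Schur types. The weighted line with weights $3,3,3$ has tubes of rank $3$ consisting of vector bundles~\cite{GL}. Inside such a tube, $\Hom$ and $\Ext^1$ are given by~\eqref{eq_arc2}. Let $F$ be an indecomposable object of length $2$ in the tube, and let $E=\tau F$. Then $\chi(E,F)=0$ and $\chi(F,E)=-1$, but $\Hom(E,F)\ne0$. Both bundles are exceptional, hence general. So their types satisfy the inequalities of Corollary~\ref{cor_positive} without forming a configuration.
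\end{example}

\end{document}
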